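\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{ESCAPE AND TRAPPING OF LIGHT IN THE ONE-DIMENSIONAL
VLASOV--MAXWELL SYSTEM FOR LASER-PLASMA INTERACTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behaviour of the fully relativistic 1D Vlasov--Maxwell
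system for laser-plasma interaction. Suppose that the ions confine the
electrons, for instance because their total charge is larger. Then, for every
classical solution of finite mass and energy, however large, the laser field
converges in the energy norm to a free wave, and all limit points of the
distribution function solve the relativistic Vlasov--Poisson system. For the
complete planar Vlasov--Maxwell system, the transversal energy left behind is
at most a constant times the spread of the transversal canonical momenta.
An infinite homogeneous plasma, on the contrary, can trap light for ever. We
construct circularly polarised solitons of any nonzero spin and prove that
they form nonlinearly stable sets. They come arbitrarily close to the
Maxwell--J\"uttner equilibrium, so that Landau damping on the line fails in a
way which persists under perturbation.
\end{abstract}

\section{Introduction}

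Consider relativistic electrons moving among fixed ions of density $n_\ext(x)$,
all quantities depending on one space variable $x$. We take the speed of
light, the electron mass and the elementary charge as units. The field
consists of a longitudinal electric field $E(t,x)$ and of a transversal wave,
with vector potential $A(t,x)\in\R^2$. Let $p$ and $p_\perp$ be the
longitudinal and transversal momenta of an electron. The canonical momentum
$P=p_\perp-A$ is a constant of the motion, so it enters the equations as a
parameter.

We fix a probability measure $\sigma$ on the disc $|P|\le P_0$, and write the
distribution of the electrons as $f(t,x,p,P)\dd x\dd p\,\sigma(\mathrm{d}P)$.
With
\[
\Lambda:=\sqrt{1+|A+P|^2},\quad \gamma:=\sqrt{\Lambda^2+p^2},\quad
v:=\frac p\gamma,\quad
\langle g\rangle:=\iint g\,f\dd p\,\sigma(\mathrm{d}P),
\]
the Vlasov--Maxwell system reads:
\begin{align}
\partial_tf+v\,\partial_xf-(E+\partial_x\gamma)\,\partial_pf&=0,\label{vla}\\
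\partial_xE=n_\ext-n,\qquad \partial_tE&=j,\label{poi}\\
\partial_t^2A-\partial_x^2A&=-J.\label{ond}
\end{align}
The sources, and two further densities which we shall need, are
\[
n:=\langle1\rangle,\quad j:=\langle v\rangle,\quad
J:=\Big\langle\frac{A+P}\gamma\Big\rangle,\quad
\nu:=\Big\langle\frac1\gamma\Big\rangle,\quad
N:=\Big\langle\frac\Lambda\gamma\Big\rangle .
\]
They satisfy
\begin{equation}
\nu\le N\le n,\qquad |J|\le N,\qquad |J-\nu A|\le P_0\,\nu,\qquad
\nu|A|\le(1+P_0)\,N.\label{dens}
\end{equation}

\subsection{Discussion of the model and of the background}

If $\sigma$ is the uniform measure on the disc, (\ref{vla}--\ref{ond}) is the
complete relativistic Vlasov--Maxwell system in planar symmetry, without
longitudinal magnetic field. If $P_0=0$, then $J=\nu A$, and we obtain the
\emph{laser-plasma system}. This is the fully relativistic model
of~\cite{HGBSC,CL}, with arbitrary polarisation. We consider two kinds of
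background:
\begin{enumerate}
\item A \emph{confining} background pulls every distant electron back with a
force bounded from below. The electrons have finite mass. Examples are an ion
slab whose charge exceeds that of the electrons by any amount, and the case
$n_\ext\ge n_{\min}>0$ considered in~\cite{CL}.
\item A \emph{homogeneous} background, $n_\ext=1$, is neutralised by electrons
which fill the whole line.
\end{enumerate}
In neither case does the plasma disperse. It may oscillate and exchange energy
with the wave for all time.

\subsection{Cauchy problem and long-time behaviour}

We prescribe
\begin{equation}
(f,E,A,\partial_tA)|_{t=0}=(f_0,E_0,A_0,\dot A_0),\qquad
E_0'=n_\ext-n_0,\label{ci}
\end{equation}
where $n_0$ is the density of $f_0$. Carrillo and Labrunie~\cite{CL} studied
this problem for two approximations of the laser-plasma system. They also
proved the Lyapunov stability of periodic equilibria without laser field, and
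ended by asking about Landau damping in this model. Bostan~\cite{Bo} obtained
global existence and uniqueness in the fully relativistic case. For the one
and one-half dimensional system this goes back to Glassey and
Schaeffer~\cite{GS}, and in three dimensions it has been announced
in~\cite{OA}.

Less is known for large times. Scattering has been established for dilute
plasmas which disperse, see~\cite{Bi,PB}, and linear damping near homogeneous
equilibria in~\cite{HNR}. Large solutions in low dimension are studied
in~\cite{GPS}, and energy fluxes to null infinity in~\cite{Ca}. We know of no
earlier description of the asymptotic transversal field, for large data, in a
plasma which stays confined.

The closest work in method is Komech's~\cite{Ko}, on 1D wave equations with an
autonomous nonlinearity supported in a bounded interval. From it we take the
idea of using the finiteness of the radiated energy and solving the wave
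equation sideways, with $x$ as the evolution variable. Here, however, the
potential $\nu$ has an unknown time dependence, and its support need not stay
bounded. Positivity alone does not prevent a time-dependent potential from
amplifying waves~\cite{CPR}.

Electromagnetic solitons have long been studied in plasma
physics~\cite{KLS,KSK}. The Boltzmannian, circularly polarised ansatz appears
in~\cite{LBK}. Bostan and Labrunie~\cite{BL} constructed periodic waves of this
form and left their stability undecided. We obtain stability by the
concentration-compactness method of Cazenave and Lions~\cite{CaLi}, applied to
an energy-Casimir functional. The comparison of energy with a conserved charge
is the one used for Klein--Gordon solitons~\cite{BF}.

\medbreak

Section~2 collects the existence theorem and the conservation laws. In
Section~3 we show that confined electrons spend little \emph{proper} time far
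from the origin, whatever the laser does. Section~4 uses this, with the
positivity of the sideways propagator, to bound the field inside the plasma by
the radiation at infinity.

The main result follows in Section~5 (Theorems~\ref{th:main}
and~\ref{th:laser}): \emph{in the laser-plasma system with any confining
background, every solution of finite mass and energy splits asymptotically
into a free wave and a purely electrostatic motion}. No smallness, symmetry or
stability assumption is made. For $P_0>0$, the transversal energy which fails
to escape is $O(P_0)$.

Section~6 shows that a homogeneous plasma behaves in the opposite way. It
carries stable solitons of arbitrarily small size, near which neither $A$ nor
$E$ decays (Theorem~\ref{th:stab}). Thus the analogue of the nonlinear Landau
damping theorem~\cite{MV} is false for this system on the line. We do not treat
an exactly neutral finite slab, nor the long-time behaviour of the limiting
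Vlasov--Poisson flow.

\section{Classical solutions and conservation laws}

We write $\nabla A=(\partial_tA,\partial_xA)$ and $\|\cdot\|_r$ for the $L^r$
norm. The following is assumed throughout.

\begin{hypothesis}\label{h:reg}
$n_\ext\in C^0$, $E_0,\dot A_0\in C^1$ and $A_0\in C^2$. The function $f_0$ is
nonnegative and bounded, and $f_0,\partial_xf_0,\partial_pf_0$ are continuous.
For every $R$ there are $c,C>0$ such that
$f_0+|\partial_xf_0|+|\partial_pf_0|\le Ce^{-c|p|}$ for $|x|\le R$.
\end{hypothesis}

A solution is \emph{classical} if $E\in C^1$, $A\in C^2$, and $f$ and its first
derivatives in $(t,x,p)$ are continuous and decay exponentially in $p$, locally
uniformly in $(t,x)$. The next result is a variant of those of~\cite{GS,Bo}.
We prove it in Appendix~\ref{app}.

\begin{theorem}\label{th:ex}
The problem {\rm(\ref{vla}--\ref{ond})}, \eqref{ci} has a unique classical
solution, defined for all $t\in\R$.
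\end{theorem}

The characteristics of \eqref{vla} have speed less than $1$ and preserve
$\mathrm{d}x\dd p$. Taking moments, we get $\partial_tn+\partial_xj=0$ and
\begin{equation}
\partial_t\Big(\langle\gamma\rangle+\tfrac12|\nabla A|^2\Big)
+\partial_x\Big(\langle p\rangle-\partial_tA\cdot\partial_xA\Big)=-jE.
\label{enloc}
\end{equation}
The lines $x=x_0\pm t$ are called \emph{null lines}. Integrals along them are
taken with respect to time.

\begin{lemma}\label{l:cons}
Let $\varrho,\cJ$ be continuous on $\R^2$, except that $\varrho$ may jump across
$x=0$. Assume $\partial_t\varrho+\partial_x\cJ=0$, $|\cJ|\le\varrho$ and
$K:=\int\varrho(0,x)\dd x<\infty$. Then, for all $t$, $x$ and $x_0$,
\[
\int\varrho(t,y)\dd y=K,\qquad \partial_t\int_x^\infty\varrho(t,y)\dd y=\cJ(t,x),
\qquad\int(\varrho\mp\cJ)(s,x_0\pm s)\dd s\le K.
\]
\end{lemma}
\begin{proof}
Let $\Psi$ satisfy $\partial_x\Psi=-\varrho$, $\partial_t\Psi=\cJ$ and
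$\Psi(0,+\infty)=0$. Along every null line, $\Psi$ is a nonincreasing function
of $x$. So $\Psi(0,x+|t|)\le\Psi(t,x)\le\Psi(0,x-|t|)$, whence
$\Psi(t,+\infty)=0$ and $\Psi(t,-\infty)=K$. The last integral is the variation
of $\Psi$ along the line.
\end{proof}

\section{\emph{A priori} estimates for a confined plasma}

In Sections 3--5 the mass $M:=\int n_0$ is finite and positive. The field of
the background is $E_\ext:=E_0+\frac12\sgn*\,n_0$, so that $E_\ext'=n_\ext$.

\begin{hypothesis}\label{h:conf}
There are $\eta>0$ and $R_0\ge1$ such that
$\sgn(x)\,E_\ext(x)\ge M/2+\eta$ for $|x|\ge R_0$.
\end{hypothesis}

For an integrable background with $E_\ext=\frac12\sgn*\,n_\ext$, this just means
$\int n_\ext>M$. Let $\phi$ be a primitive of $E_\ext-\frac M2\sgn x$, with the
constant chosen so that $\phi\ge\eta|x|$. Let $m(t,x)$ be the mass beyond $x$,
that is, $\int_x^\infty n$ for $x>0$ and $\int_{-\infty}^xn$ for $x<0$. By
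Lemma~\ref{l:cons} applied to $(n,j)$, mass is conserved and
\begin{equation}
E=E_\ext-\tfrac12\sgn*\,n=\phi'+\sgn(x)\,m,\qquad \partial_tm=\sgn(x)\,j.
\label{Em}
\end{equation}
In particular $\sgn(x)E\ge\eta$ for $|x|\ge R_0$.

\begin{hypothesis}\label{h:en}
The energy
$W:=\int\big\{\langle\gamma\rangle+\phi\,n+\frac12m^2+\frac12|\nabla A|^2\big\}\dd x$
is finite at $t=0$.
\end{hypothesis}

Hypotheses~\ref{h:conf} and~\ref{h:en} hold until the end of Section~5. There,
constants $C$ depend only on $M,\eta,R_0$ and on upper bounds for $W$ and
$P_0$. We set $u:=\partial_tA+\partial_xA$ and $w:=\partial_tA-\partial_xA$, so
that
\begin{equation}
(\partial_t-\partial_x)u=-J,\qquad(\partial_t+\partial_x)w=-J.\label{uw}
\end{equation}

\subsection{Consequences of energy conservation}

\begin{lemma}\label{l:en}
The energy is constant, and the integral of $N$ along any null line is at
most $2W$. With $R_1:=2W/(\eta M)$, there holds for all $t$:
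\[
\|u\|_2^2+\|w\|_2^2\le4W,\quad \int|x|\,n\dd x\le\frac W\eta,\quad
\int_{-R_1}^{R_1}\nu\dd x\ge\frac{M^2}{4W},\quad |A|\le C(1+|x|)^{1/2}.
\]
\end{lemma}
\begin{proof}
By \eqref{enloc} and \eqref{Em}, the energy density $\varrho$ satisfies a
conservation law with flux
$\cJ=\langle p\rangle+\phi j-\partial_tA\cdot\partial_xA$. Since
$(\gamma-p)(\gamma+p)=\Lambda^2$,
\[
\varrho\mp\cJ\ge\langle\gamma\mp p\rangle\ge
\Big\langle\frac{\Lambda^2}{2\gamma}\Big\rangle\ge\frac N2 .
\]
Lemma~\ref{l:cons} gives the first two assertions, and the first two bounds
follow. Hence $[-R_1,R_1]$ contains a mass at least $M/2$. The Cauchy--Schwarz
inequality gives $M^2/4\le W\int_{-R_1}^{R_1}\nu$. As $\gamma\ge|A|-P_0$, this
interval also contains a point where $|A|\le P_0+2W/M$. The last bound then
follows from $\|\partial_xA\|_2^2\le2W$.
\end{proof}

\subsection{Proper time spent far from the origin}

We shall integrate $N$ over cones which open in the $x$ direction. The bounds
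$N\le n$ and $\int|x|n\le C$ just fail to make such integrals converge. We gain
almost half a power from the dynamics. Notice that $\Lambda/\gamma=\sqrt{1-v^2}$,
so $\iint N$ measures the proper time of the longitudinal motion.

\begin{proposition}\label{p:tail}
For $R\ge2R_0$,
\[
\kappa(R):=\sup_{t_0\in\R}\iint_{|x|\ge R,\ |t-t_0|\le2|x|}N\dd x\dd t
\le C\,R^{-1/2}\ln R.
\]
\end{proposition}
\begin{proof}
Let $r\ge2R_0$, $t_1\in\R$ and $t_2=t_1+r/4$. We claim that
\begin{equation}
\int_{t_1}^{t_2}\!\!\int_r^{2r}N\dd x\dd t\le C\,r^{-1/2}\ln r.\label{box}
\end{equation}
The same bound holds on $[-2r,-r]$ by symmetry. The set
$\{r\le|x|\le2r,\ |t-t_0|\le4r\}$ is covered by $64$ such boxes, so the
proposition follows by summing over $r=2^kR$.

Consider a characteristic $X(t)$ which meets the box. During $[t_1,t_2]$ it
stays in $[3r/4,9r/4]$, where $E\ge\eta$. The total mass of these
characteristics is at most $C/r$. It is therefore enough to show that each of
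them satisfies
\begin{equation}
\int_{t_1}^{t_2}\frac\Lambda\gamma\dd t\le C\sqrt r\,\ln r.\label{proper}
\end{equation}
Define the rapidity $\theta$ by $p=\Lambda\sinh\theta$, so that
$\gamma=\Lambda\cosh\theta$. From $\dot p=-E-\Lambda\,\partial_x\Lambda/\gamma$ and
$\Lambda^2/\gamma^2=1-v^2$ we find
\[
\dot\Lambda=\partial_t\Lambda+v\,\partial_x\Lambda,\qquad
\Lambda\dot\theta=-E\,\frac\Lambda\gamma-(\partial_x\Lambda+v\,\partial_t\Lambda).
\]
Since $|\partial_t\Lambda+\partial_x\Lambda|\le|u|$ and
$|\partial_t\Lambda-\partial_x\Lambda|\le|w|$, both $|\dot\Lambda|$ and
$|\partial_x\Lambda+v\partial_t\Lambda|$ are bounded by
\[
\Gamma:=\tfrac12(1+v)|u|+\tfrac12(1-v)|w|.
\]
Let $\chi(\theta)$ be $\theta$ truncated at $\pm\ln r$. When $|\theta|\ge\ln r$,
we have $\Lambda/\gamma=1/\cosh\theta\le2/r$. Hence, for almost every $t$,
\begin{equation}
\eta\,\frac\Lambda\gamma\le-\frac{\mathrm{d}}{\mathrm{d}t}\big[\Lambda\chi(\theta)\big]
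+(1+\ln r)\,\Gamma+\frac{2\eta}r.\label{lyap}
\end{equation}
By Lemma~\ref{l:en}, $|\Lambda\chi(\theta)|\le C\sqrt r\ln r$.

To integrate $\Gamma$, we use the variable $y=X(t)-(t-t_1)$. It is strictly
decreasing, lies in $[r/2,9r/4]$, and $\mathrm{d}y=-(1-v)\dd t$. By \eqref{uw}
and $|J|\le n$,
\[
|w(t,X(t))|\le|w(t_1,y)|+\int_{t_1}^{t_2}n(s,y+s-t_1)\dd s.
\]
Therefore
\[
\int_{t_1}^{t_2}(1-v)|w|\dd t\le\int_{r/2}^{9r/4}|w(t_1,y)|\dd y
+\int_{t_1}^{t_2}\!\!\int_{r/2}^\infty n\dd x\dd s\le C\sqrt r+C.
\]
The term $(1+v)|u|$ is handled in the same way with $y=X(t)+(t-t_1)$; the null
segments involved again lie in $x\ge r/2$. Integrating \eqref{lyap}
gives~\eqref{proper}.
\end{proof}

Set $\ell:=R_1+1$ and
\[
\cC_\pm(t_0):=\{(s,y):\ \pm y\ge0,\ |s-t_0|\le|y|+\ell\},\qquad
\cC(t_0):=\cC_+(t_0)\cup\cC_-(t_0).
\]
We use Proposition~\ref{p:tail} for $|y|\ge\max(\ell,2R_0)$, and
$\int N\dd y\le M$ on the remaining bounded part. This gives
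\begin{equation}
\sup_{t_0}\iint_{\cC(t_0)}N\dd y\dd s\le C.\label{cone}
\end{equation}

\section{Sideways solution of the wave equation}

\subsection{Radiation fields and representation formula}

By \eqref{uw} and Lemma~\ref{l:en}, the \emph{radiation fields}
\[
w^\pm(\tau):=\lim_{s\to\pm\infty}w(s,s-\tau),\qquad
u^\pm(\tau):=\lim_{s\to\pm\infty}u(s,\tau-s)
\]
exist for every $\tau$. By Fatou's lemma,
$\rho:=|u^+|+|u^-|+|w^+|+|w^-|$ satisfies $\|\rho\|_2\le C$. We introduce the
sideways Duhamel operators
\[
\cV_\pm g(t,x):=\frac12\iint_{\pm(y-x)\ge|s-t|}g(s,y)\dd y\dd s .
\]
They preserve positivity. By Proposition~\ref{p:tail}, $\cV_\pm N$ is finite
everywhere. By \eqref{cone}, it is bounded by $C$ on the half-plane
$\pm x\ge0$.

\begin{lemma}\label{l:H}
The functions $H_\pm:=A-\cV_\pm J$ satisfy
\begin{equation}
|H_\pm(s,y)-H_\pm(t_0,0)|\le\int_{|\tau-t_0|\le|s-t_0|+|y|}\rho(\tau)\dd\tau.
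\label{Hosc}
\end{equation}
\end{lemma}
\begin{proof}
In the coordinates $\tau=t-x$, $\xi=t+x$, we have
$\cV_+J=\frac14\int_{-\infty}^\tau\int_\xi^\infty J\dd\xi'\dd\tau'$. Moreover,
by \eqref{uw},
\[
2\,\partial_\tau A=w=w^+(\tau)+\frac12\int_\xi^\infty J\dd\xi',\qquad
2\,\partial_\xi A=u=u^-(\xi)-\frac12\int_{-\infty}^\tau J\dd\tau'.
\]
Fubini's theorem yields
$H_+(s,y)-H_+(t_0,0)=\frac12\int_{t_0}^{s-y}w^++\frac12\int_{t_0}^{s+y}u^-$.
The case of $H_-$ is symmetric.
\end{proof}

\begin{lemma}\label{l:volt}
There is a constant $C_*$ with the following property. Let $\mathcal D$ be the
half-plane $\pm x\ge0$ or a cone $\cC_\pm(t_0)$. If $g\ge0$ is a bounded Borel
function on $\mathcal D$ and $g\le a+\cV_\pm(\nu g)$ for a constant $a$, then
$g\le C_*a$. Moreover, there are functions $\psi_\pm$ on $\pm x\ge0$ such that
\[
\psi_\pm=1+\cV_\pm(\nu\psi_\pm),\qquad1\le\psi_\pm\le C_*.
\]
\end{lemma}
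\begin{proof}
We take the sign $+$. The set $\mathcal D$ contains the cone of integration of
each of its points. Let $\bar g(x)$ be the supremum of $g$ on
$\mathcal D\cap\{y\ge x\}$, and fix $R\ge2R_0$ with $\kappa(R)\le1$.

The region $y\ge R$ contributes at most $\bar g(R)/2$ to $\cV_+(\nu g)$. Hence
$\bar g(R)\le2a$. Now let $0\le x\le R$. The section of the cone of $(t,x)$ at
the times $t\pm r$ lies in $y\ge x+r$, and $\int\nu\dd y\le M$. So
\[
\bar g(x)\le2a+M\int_x^R\bar g(y)\dd y,
\]
and Gronwall's lemma gives the claim with $C_*=2e^{MR}$.

The iterates $\psi_0=1$, $\psi_{k+1}=1+\cV_+(\nu\psi_k)$ are bounded functions
and increase with $k$. Thus $\psi_k\le1+\cV_+(\nu\psi_k)$, so $\psi_k\le C_*$.
Their limit is $\psi_+$.
\end{proof}

\subsection{Control of the field by the radiation}

For $t_0\in\R$, we set $c_\pm:=H_\pm(t_0,0)\in\R^2$ and
\[
S(t_0):=\int_{t_0-\ell}^{t_0+\ell}\rho\dd\tau
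+\sum_\pm\iint_{\cC_\pm(t_0)}\nu\,\big(P_0+|H_\pm-c_\pm|\big)\dd y\dd s.
\]

\begin{lemma}\label{l:S}
$S$ is finite, and $\limsup_{|t_0|\to\infty}S(t_0)\le CP_0$.
\end{lemma}
\begin{proof}
We have $|c_\pm|\le C$, and $|H_\pm|\le|A|+C$ on $\cC_\pm(t_0)$. So
$\nu|H_\pm-c_\pm|\le CN$ there, by \eqref{dens}. For $R\ge\max(\ell,2R_0)$, we
use this bound where $|y|\ge R$, and \eqref{Hosc} where $|y|\le R$. With
\eqref{cone} we obtain
\[
S(t_0)\le CP_0+C\kappa(R)+C\int_{|\tau-t_0|\le2R+\ell}\rho\dd\tau .
\]
Since $\rho\in L^2$, the last term vanishes as $|t_0|\to\infty$. Then let
$R\to\infty$.
\end{proof}

The next estimate is the heart of the argument. When little radiation is
present, $A$ is close to $c_+\psi_+$ on the right and to $c_-\psi_-$ on the
left. As $\psi_\pm>0$, the current $J$ then has an almost fixed direction. But
such a current must radiate.

\begin{proposition}\label{p:key}
For all $t_0$ and $x$,
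\[
\iint_{\cC(t_0)}|J|\dd y\dd s\le C\,S(t_0),\qquad
|A(t_0,x)|\le C\,S(t_0)+\int_{|\tau-t_0|\le|x|}\rho\dd\tau.
\]
\end{proposition}
\begin{proof}
Write $S=S(t_0)$. On $\cC_\pm=\cC_\pm(t_0)$, define
\begin{equation}
B_\pm:=A-c_\pm\psi_\pm-(H_\pm-c_\pm)=\cV_\pm(J-c_\pm\nu\psi_\pm).\label{B}
\end{equation}
The second expression shows that $B_\pm$ is bounded. The first one gives
\[
J-c_\pm\nu\psi_\pm=(J-\nu A)+\nu(H_\pm-c_\pm)+\nu B_\pm .
\]
Hence $|B_\pm|\le S+\cV_\pm(\nu|B_\pm|)$. By Lemma~\ref{l:volt} and
\eqref{cone},
\begin{equation}
|B_\pm|\le C_*S,\qquad\iint_{\cC_\pm}|J-c_\pm\nu\psi_\pm|\le CS.\label{Bb}
\end{equation}
At the point $(t_0,0)$, the first bound implies
\begin{equation}
\Big|c_\pm-\frac{A(t_0,0)}{\psi_\pm(t_0,0)}\Big|\le C_*S.\label{match}
\end{equation}

Now consider the strip $\Sigma=\{|s-y-t_0|\le\ell\}\subset\cC(t_0)$. It is a
union of null lines, so \eqref{uw} yields
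\[
\Big|\iint_\Sigma J\dd y\dd s\Big|
=\Big|\int_{t_0-\ell}^{t_0+\ell}(w^--w^+)\dd\tau\Big|\le S.
\]
Let $k_\pm:=\iint_{\Sigma\cap\cC_\pm}\nu\psi_\pm$, which lie in $[0,C]$. By
\eqref{Bb}, $|k_+c_++k_-c_-|\le CS$. Together with \eqref{match}, this gives
\[
\Big(\frac{k_+}{\psi_+(t_0,0)}+\frac{k_-}{\psi_-(t_0,0)}\Big)\,|A(t_0,0)|\le CS.
\]
The strip contains the rectangle $|s-t_0|\le1$, $|y|\le R_1$. Hence
$k_++k_-\ge M^2/(2W)$ by Lemma~\ref{l:en}, and the bracket is at least
$M^2/(2WC_*)$. So $|A(t_0,0)|\le CS$, and $|c_\pm|\le CS$ by \eqref{match}. Both
conclusions now follow from \eqref{B}, \eqref{Bb}, \eqref{cone}
and~\eqref{Hosc}.
\end{proof}

\section{Scattering in the confined case}

We state the results for $t\to+\infty$. They also hold for $t\to-\infty$, by
time reversal.

\subsection{The planar Vlasov--Maxwell system}

Let $A^+$ be the finite-energy free wave defined, up to a constant, by
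\[
(\partial_t+\partial_x)A^+=u^+(t+x),\qquad(\partial_t-\partial_x)A^+=w^+(t-x).
\]

\begin{theorem}\label{th:main}
Under Hypotheses~{\rm\ref{h:reg}--\ref{h:en}}, for every $R\ge2R_0$,
\begin{align}
\limsup_{t\to+\infty}\int_{|x|\ge R}|\nabla(A-A^+)|^2\dd x&\le C\,R^{-1/2}\ln R,
\label{m1}\\
\limsup_{t\to+\infty}\int_\R|\nabla(A-A^+)|^2\dd x&\le C\,P_0,\label{m2}\\
\limsup_{t\to+\infty}\ \sup_{|x|\le R}|A(t,x)|&\le C\,P_0.\label{m3}
\end{align}
The constant depends only on $M,\eta,R_0$ and on upper bounds for $W$
and $P_0$.
\end{theorem}
\begin{proof}
Estimate \eqref{m3} follows from Proposition~\ref{p:key} and Lemma~\ref{l:S}.
Next, we integrate \eqref{uw} away from the origin. Define
\[
z(t,x):=\begin{cases}
w(t,x)-w^+(t-x)=\int_0^\infty J(t+r,x+r)\dd r,&x>0,\\[2pt]
w(t,x)-w^-(t-x)=-\int_0^\infty J(t-r,x-r)\dd r,&x<0.
\end{cases}
\]
By Lemma~\ref{l:en}, $|z|\le2W$. As $x$ ranges over $|x|\ge R$, these half-lines
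are disjoint and lie in $\{|y|\ge R,\ |s-t|\le|y|\}$. Therefore
\[
\int_{|x|\ge R}|z|^2\dd x\le2W\kappa(R),\qquad
\int_\R|z|^2\dd x\le2W\iint_{\cC(t)}|J|\le C\,S(t).
\]
On the half-line $x<0$, both $w^+(t-\cdot)$ and $w^-(t-\cdot)$ tend to $0$ in
$L^2$. Thus $w(t)-w^+(t-\cdot)-z(t)\to0$ in $L^2(\R)$. The same argument applies
to $u$, with the two sides exchanged. Proposition~\ref{p:tail} and
Lemma~\ref{l:S} give \eqref{m1} and~\eqref{m2}.
\end{proof}

\subsection{The laser-plasma system}

When $P_0=0$, all the light escapes. The remaining dynamics is that of the
relativistic Vlasov--Poisson system
\begin{equation}
\partial_tf^*+\frac p{\sqrt{1+p^2}}\,\partial_xf^*-E^*\partial_pf^*=0,\qquad
E^*=E_\ext-\tfrac12\sgn*\int f^*\dd p.\label{VP}
\end{equation}

\begin{theorem}\label{th:laser}
Assume Hypotheses~{\rm\ref{h:reg}--\ref{h:en}} and $P_0=0$. Then, as
$t\to+\infty$:
\begin{enumerate}
\item $\|\nabla(A-A^+)(t)\|_2\to0$, and $A(t)\to0$ locally uniformly.
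\item The longitudinal energy converges:
\[
\iint\big(\sqrt{1+p^2}+\phi\big)f\dd x\dd p+\frac12\int m^2\dd x\ \longrightarrow\
W-\tfrac14\big(\|u^+\|_2^2+\|w^+\|_2^2\big).
\]
\item Every sequence $t_k\to+\infty$ has a subsequence along which
$f(t_k+t)\rightharpoonup f^*(t)$ weakly in $L^1(\R^2)$ for all $t\in\R$. The
limit is a bounded distributional solution to \eqref{VP}, of mass $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first point is (\ref{m2}--\ref{m3}). For the second, we note that
$0\le\gamma-\sqrt{1+p^2}\le|A|$. By Lemma~\ref{l:en},
\[
\int n|A|\dd x\le M\sup_{|x|\le R}|A|+CR^{-1/2}\qquad(R\ge1),
\]
so this integral tends to $0$. We conclude by the conservation of $W$ and the
first point.

We have $f\le\|f_0\|_\infty$ and $\iint(|x|+|p|)f\le C$. So $\{f(t)\}$ is weakly
relatively compact in $L^1$. For $\varphi\in C^1_c(\R^2)$, the function
$t\mapsto\iint f\varphi$ is Lipschitz on $\R$, because $E$ is locally bounded
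uniformly in time and $|\partial_x\gamma|\le|\partial_xA|$. Ascoli's theorem
provides the subsequence, and the mass is preserved. By \eqref{Em},
$E(t_k+t,x)\to E^*(t,x)$ pointwise and locally boundedly. Finally,
$|v-p/\sqrt{1+p^2}|\le|A|$ and $|\partial_x\gamma|\le|A|\,|\partial_xA|$ tend to
$0$ in $L^2_{\mathrm{loc}}$. We may thus pass to the limit in the weak form
of~\eqref{vla}.
\end{proof}

With quadratic confinement, which includes the case
$n_\ext\ge n_{\min}>0$, the decay is square integrable in time.

\begin{theorem}
Assume in addition that $\liminf_{|x|\to\infty}\phi(x)/x^2>0$. Then
\[
\int_\R\sup_x\frac{|A(t,x)|^2}{1+x^2}\dd t+\sup_x\int_\R|\nabla A(t,x)|^2\dd t
+\iiint f\,|\partial_x\gamma|\dd p\dd x\dd t<\infty.
\]
In particular, the total impulse given to the plasma by the ponderomotive
force is finite.
\end{theorem}
\begin{proof}
Now $K:=\sup_t\int(1+y^2)\,\nu\dd y$ is finite. Let $\cM$ be the
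Hardy--Littlewood maximal operator, which is bounded on $L^2(\R)$. For
$(s,y)\in\cC_\pm(t_0)$, \eqref{Hosc} gives
\[
|H_\pm(s,y)-c_\pm|\le\int_{|\tau-s|\le3|y|+2\ell}\rho\le C(1+|y|)\,\cM\rho(s).
\]
Let $\varphi\ge0$ belong to $L^2$. Its integral over $|t_0-s|\le|y|+\ell$ is at
most $C(1+|y|)\cM\varphi(s)$. Hence
\[
\int S\varphi\dd t_0\le C\|\rho\|_2\|\varphi\|_2
+C\iint(1+y^2)\,\nu\ \cM\rho(s)\,\cM\varphi(s)\dd y\dd s
\le C(1+K)\|\varphi\|_2 ,
\]
and $S\in L^2$. Proposition~\ref{p:key} gives
$|A(t,x)|\le CS(t)+2|x|\cM\rho(t)$. This bounds the first term, and shows that
$\iint\nu|A|^2<\infty$.

By \eqref{uw} and Lemma~\ref{l:en},
\[
\bar w(\tau):=\sup_s|w(s,s-\tau)|\le|w^+(\tau)|
+\Big(2W\int(\nu|A|^2)(s,s-\tau)\dd s\Big)^{1/2},
\]
so $\bar w\in L^2$. We have $\int|w(t,x)|^2\dd t\le\|\bar w\|_2^2$ and
$\iint\nu|w|^2\le2W\|\bar w\|_2^2$, and similarly for $u$. The last term is at
most $\iint\nu|A|\,|\partial_xA|$, which is finite by the Cauchy--Schwarz
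inequality.
\end{proof}

\section{Stability of solitons in a homogeneous plasma}

In this section $P_0=0$ and $n_\ext=1$. We drop Hypotheses~\ref{h:conf}
and~\ref{h:en}, and identify $\R^2$ with $\mathbb C$. We fix a temperature $T>0$,
on which the constants may depend.

\subsection{Free energy and spin}

For $s\ge0$, let $\gamma_s=\sqrt{1+p^2+s}$ and
\[
Z(s):=\int e^{-\gamma_s/T}\dd p,\qquad\mu_s(p):=\frac{e^{-\gamma_s/T}}{Z(s)},\qquad
U(s):=T\ln\frac{Z(0)}{Z(s)}.
\]
The Maxwell--J\"uttner equilibrium is $(f,E,A)=(\mu_0,0,0)$. We compute
\[
U'=\int\frac{\mu_s}{2\gamma_s}\dd p>0,\qquad
U''=-\int\frac{\mu_s}{4\gamma_s^3}\dd p
-\frac1T\int\Big(\frac1{2\gamma_s}-U'\Big)^2\mu_s\dd p<0.
\]
The plasma frequency is $\omega_0:=\sqrt{2U'(0)}$.

Let $h(a|b):=a\ln(a/b)-a+b$, and recall that
$h(a|b)\ge(\sqrt a-\sqrt b)^2$. We call \emph{state} a triple $(E,A,\dot A)$ of
functions of $x$, with $E$ and $A$ locally absolutely continuous, such that
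$n:=1-E'\ge0$ and
\[
\cR:=\int\Big\{T\,h(n|1)+n\,U(|A|^2)
+\tfrac12\big(E^2+|A'|^2+|\dot A|^2\big)\Big\}\dd x<\infty.
\]
The \emph{free energy} of a solution and its \emph{spin} are
\[
\cF:=T\iint h\big(f\,\big|\,n\mu_{|A|^2}\big)\dd p\dd x+\cR,\qquad
Q:=\operatorname{Im}\int\bar A\,\dot A\dd x,
\]
where $\dot A=\partial_tA$. Minimising over $n$ gives
\begin{equation}
T\,h(n|1)+nU(s)\ge G(s):=T\big(1-e^{-U(s)/T}\big).\label{G}
\end{equation}
Here $G(s)\ge c\min(s,1)$, and $G(s)\sim\omega_0^2s/2$ as $s\to0$.

\begin{lemma}\label{l:coer}
If $\cR\le K$, then $\|A\|_{H^1}^2+|Q|\le C_K\cR$. For every
$\omega_1<\omega_0$ there is $\delta_1>0$ such that $\|A\|_\infty\le\delta_1$
implies $\cR\ge\omega_1|Q|$.
\end{lemma}
\begin{proof}
By \eqref{G}, $\int\{|A'|^2+\min(|A|^2,1)\}\le C\cR$. In particular
$\inf|A|=0$, and so
\[
\int_0^{|A(x)|}\min(r,1)\dd r\le\int\min(|A|,1)\,|A'|\le C\cR .
\]
Thus $\|A\|_\infty\le C_K$, and the first claim follows. If $\|A\|_\infty$ is
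small, then $\cR\ge\frac12\int(\omega_1^2|A|^2+|\dot A|^2)\ge\omega_1|Q|$.
\end{proof}

\begin{lemma}
If $\cF$ is finite at $t=0$, then $\cF$ and $Q$ are constant.
\end{lemma}
\begin{proof}
Let $\tilde\mu:=e^{-\gamma/T}/Z(0)$, $b:=\gamma+T\ln f+T\ln Z(0)-T$ and
$e:=\frac12(E^2+|\nabla A|^2)$. Expanding the logarithms, the density of $\cF$
takes the two forms
\[
\varrho=\langle b\rangle+T+e=T\int h(f|\tilde\mu)\dd p+G(|A|^2)+e.
\]
The function $f\ln f$ is constant along characteristics. So the first form,
\eqref{enloc} and \eqref{poi} give a conservation law with flux
\[
\cJ=\langle vb\rangle-\partial_tA\cdot\partial_xA
=T\int v\,h(f|\tilde\mu)\dd p-\partial_tA\cdot\partial_xA,
\]
where we used $\int v\tilde\mu\dd p=0$. The second form shows that
$|\cJ|\le\varrho$, and Lemma~\ref{l:cons} applies. Since $J=\nu A$ with $\nu$
real, we also have
$\partial_t\operatorname{Im}(\bar A\,\partial_tA)
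=\partial_x\operatorname{Im}(\bar A\,\partial_xA)$. Density and flux are bounded
in $L^1(\R)$ by Lemma~\ref{l:coer}, so $Q$ is constant.
\end{proof}

\subsection{Minimisers with given spin}

Let $I(q)$ be the infimum of $\cR$ over the states of spin $q$. It is even, and
$I(0)=0$.

\begin{lemma}\label{l:I}
$I$ is continuous. For $q>0$ we have $0<I(q)<\omega_0q$, and
$I(q)<I(q_1)+I(q-q_1)$ unless $q_1\in\{0,q\}$.
\end{lemma}
\begin{proof}
Positivity follows from Lemma~\ref{l:coer}. Take a real $\varphi\in C_c^\infty$
with $\omega_0\|\varphi\|_2^2=q$. The state $E=0$,
$A=\sqrt\varepsilon\,\varphi(\varepsilon x)$, $\dot A=i\omega_0A$ has spin $q$,
and
\[
\cR=\omega_0q+\tfrac12U''(0)\,\varepsilon\int\varphi^4+O(\varepsilon^2)<\omega_0q
\]
for small $\varepsilon$. Multiplying $\dot A$ by a factor less than $1$ shows
that $I$ is nondecreasing on $[0,\infty)$.

Let $\lambda>1$, and consider a minimising sequence for $I(q)$. By
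Lemma~\ref{l:coer}, each term of large enough rank satisfies $c\le|A|\le C$ on
some interval of length $c$, with $c>0$ independent of the rank. Multiplying
$A$ and $\dot A$ by $\sqrt\lambda$ gives a state of spin $\lambda q$. Its
functional $\cR_\lambda$ satisfies
\[
\lambda\cR-\cR_\lambda\ge\int\Big\{(\lambda-1)\,T\,h(n|1)
+n\big[\lambda U(|A|^2)-U(\lambda|A|^2)\big]\Big\}\dd x .
\]
By strict concavity, the bracket is nonnegative, and bounded from below by a
positive constant on that interval. At each point, either $n\ge\frac12$ or
$h(n|1)\ge h(\frac12|1)$. So the integral stays away from $0$, and
$I(\lambda q)<\lambda I(q)$.

Thus $I(q)/q$ is strictly decreasing. Combined with the monotonicity and the
bounds on $I$, this gives continuity, and the strict inequality for
$0<q_1<q$. If $q_1\notin[0,q]$, then one of $|q_1|$, $|q-q_1|$ exceeds $q$ and
the other is nonzero, which gives the inequality again.
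\end{proof}

\begin{lemma}\label{l:EL}
Let $(E,A,\dot A)$ be a minimiser for $I(q)$, $q>0$. Then $\dot A=i\omega A$
with $0<\omega<\omega_0$, and $E=\Phi'\not\equiv0$. The functions $A$ and $\Phi$
belong to every $H^k(\R)$ and solve
\begin{equation}
\Phi''=1-n,\qquad n=e^{-(U(|A|^2)+\Phi)/T},\qquad
-A''+2n\,U'(|A|^2)A=\omega^2A.\label{sol}
\end{equation}
As $q\to0$, they tend to $0$ in every $H^k(\R)$.
\end{lemma}
\begin{proof}
Write $U=U(|A|^2)\in H^1\cap L^1$ and $\beta(z)=e^{-z}-1+z$. The convex
functional
\begin{equation}
\Phi\longmapsto\int\Big\{\tfrac12\Phi'^2+T\beta\Big(\frac{U+\Phi}T\Big)\Big\}\dd x
\label{PB}
\end{equation}
has bounded sublevel sets in $H^1$, by the argument of Lemma~\ref{l:coer}. Its
minimiser solves $\Phi''=1-n_*$, where $n_*=e^{-(U+\Phi)/T}$. Set $E_*=\Phi'$.
The density of $\cR$ for $(E,A,\dot A)$ exceeds that for $(E_*,A,\dot A)$ by
\[
T\,h(n|n_*)+\tfrac12(E-E_*)^2+\big((E-E_*)\Phi\big)'.
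\]
Since $(E-E_*)\Phi\in L^1$, the last term disappears upon integration over a
suitable sequence of intervals exhausting $\R$. Minimality then forces $E=E_*$
and $n=n_*$.

Next, $\|\dot A\|_2\ge q/\|A\|_2$, with equality only for $\dot A=i\omega A$,
$\omega=q/\|A\|_2^2$. So $\dot A$ has this form, and $A$ minimises
$\int\{\frac12|A'|^2+nU(|A|^2)\}+q^2/(2\|A\|_2^2)$. This gives the last equation
in \eqref{sol}, and regularity follows by differentiating the equations.
Testing with $A$ and using $sU'(s)\le U(s)$, we get
$\omega q\le\int\{|A'|^2+2nU\}$. As $\|\dot A\|_2^2=\omega q$, this yields
$\omega q\le I(q)<\omega_0q$. If $E\equiv0$, then $\Phi=0$, $n=1$ and $U=0$,
which contradicts $q>0$.

As $q\to0$, we have $A\to0$ in $H^1$ by Lemmas~\ref{l:coer} and~\ref{l:I}.
Comparing with $\Phi=0$ in \eqref{PB} shows that $\Phi\to0$ in $H^1$. Higher
norms follow by induction from~\eqref{sol}.
\end{proof}

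Each minimiser defines a classical solution to (\ref{vla}--\ref{ond}), namely
the \emph{soliton}
\[
A(t,x)=e^{i\omega t}A(x),\qquad E=\Phi',\qquad
f=n\,\mu_{|A|^2}=Z(0)^{-1}e^{-(\gamma+\Phi)/T}.
\]
Indeed, $f$ is a function of the time-independent particle energy
$\gamma+\Phi$, and $j=0$, $\nu=2nU'(|A|^2)$. We denote by $\cS_q$ the set of the
corresponding data $(f,E,A,\dot A)$.

We shall use the following \emph{cut-off} construction. Suppose that
$|E|+|A|\le\varepsilon\le\frac12$ at some point. On one side of it, we join $E$
and $A$ affinely to $0$ over a unit interval, continue them by $0$, and set
$\dot A=0$. The new part has $n\in[\frac12,\frac32]$, carries no spin, and
contributes at most $C\varepsilon^2$ to $\cR$.

\begin{proposition}\label{p:comp}
Let $(E_k,A_k,\dot A_k)$ be states with $Q_k\to q>0$ and $\cR_k\to I(q)$. After
translation and extraction, they converge to a minimiser $(E,A,\dot A)$ in
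$L^2\times H^1\times L^2$. Moreover $E_k\to E$ locally uniformly, and
$\|\sqrt{n_k}-\sqrt n\|_2\to0$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{l:coer} and~\ref{l:I}, we may translate so that
$|A_k(0)|\ge c>0$. The sequence is bounded in $L^2\times H^1\times L^2$, and the
bound on $\int h(n_k|1)$ makes $(n_k)$ locally equi-integrable. We extract a
weakly convergent subsequence such that $n_k\rightharpoonup n$ in
$L^1_{\mathrm{loc}}$, and $E_k\to E$, $A_k\to A\not\equiv0$ locally uniformly.
Each of the five terms of $\cR$ is lower semicontinuous, on any interval. So
the limit is a state. Let $\cR_\infty>0$ and $q_1$ be its functional and its
spin.

Since $E,A\in L^2$, there are arbitrarily large $R$ for which $|E|+|A|$ is
arbitrarily small at both points $\pm R$. Keep the $k$-th state outside
$[-R,R]$ and cut it off inside. Its spin decreases by
$\operatorname{Im}\int_{-R}^R\bar A_k\dot A_k$, which converges as $k\to\infty$.
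Letting $k\to\infty$ and then $R\to\infty$, we obtain
\[
\cR_\infty+I(q-q_1)\le I(q).
\]
As $\cR_\infty\ge I(q_1)$, Lemma~\ref{l:I} forces $q_1\in\{0,q\}$. The value $0$
is excluded by $\cR_\infty>0$. So the limit is a minimiser, and
$\cR_k\to\cR_\infty$.

By semicontinuity, each term of $\cR_k$ now converges, both on $[-R,R]$ and on
its complement. Hence $E_k$, $A_k'$ and $\dot A_k$ converge strongly in $L^2$.
For large $R$, the upper limit of the contribution of $|x|\ge R$ to $\cR_k$ is
small. This controls the $L^2$ tails of $A_k$ and of $\sqrt{n_k}-1$. Finally,
$\ln n$ is bounded by Lemma~\ref{l:EL}, so
\[
\int_{-R}^Rh(n_k|n)=\int_{-R}^R\big\{h(n_k|1)-h(n|1)-(n_k-n)\ln n\big\}
\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Nonlinear stability and failure of Landau damping}

\begin{theorem}\label{th:stab}
For every $q>0$, the set $\cS_q$ is nonempty. For every $\varepsilon>0$ there
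are $\delta,c>0$ with the following property. If a classical solution
satisfies
\begin{equation}
\cF<I(q)+\delta,\qquad|Q-q|<\delta\label{near}
\end{equation}
at $t=0$, then, for all $t\in\R$,
\[
\inf_{\cS_q}\Big\{\|\sqrt f-\sqrt{f_*}\|_2+\|E-E_*\|_2+\|A-A_*\|_{H^1}
+\|\partial_tA-\dot A_*\|_2\Big\}<\varepsilon,
\]
where $(f_*,E_*,A_*,\dot A_*)$ ranges over $\cS_q$. Moreover,
\[
\|E(t)\|_\infty\ge c,\qquad\|A(t)\|_\infty\ge c\qquad\text{for all }t\in\R.
\]
\end{theorem}
\begin{proof}
Existence follows from Proposition~\ref{p:comp}. Suppose that the second
statement fails. By conservation, there are solutions and times at which
$\cF_k\le I(q)+1/k$ and $Q_k\to q$, but the distance to $\cS_q$ is at least
$\varepsilon$, or $\|E_k\|_\infty<1/k$, or $\|A_k\|_\infty<1/k$. Since
$I(Q_k)\le\cR_k\le\cF_k$, we have $\cR_k\to I(q)$ and $\cF_k-\cR_k\to0$.

Proposition~\ref{p:comp} yields convergence to a minimiser, for which
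$E\not\equiv0$ and $A\not\equiv0$. This excludes the last two cases. As
$|\partial_s\ln\mu_s|\le1/T$, the map $s\mapsto\sqrt{\mu_s}$ is Lipschitz with
values in $L^2(\mathrm{d}p)$. Therefore
\[
\big\|\sqrt{f_k}-\sqrt{n\mu_{|A|^2}}\big\|_2\le
\Big(\frac{\cF_k-\cR_k}T\Big)^{1/2}+\|\sqrt{n_k}-\sqrt n\|_2
+C\,\|\sqrt n\|_\infty\big\||A_k|^2-|A|^2\big\|_2\longrightarrow0,
\]
which excludes the first case.
\end{proof}

Condition \eqref{near} holds for a soliton of $\cS_q$ and for all its
sufficiently small, smooth, compactly supported perturbations compatible with
\eqref{ci}. By Lemma~\ref{l:EL}, these data are arbitrarily close to
$(\mu_0,0,0)$ in any Sobolev norm when $q$ is small. So the Maxwell--J\"uttner
equilibrium has no Sobolev neighbourhood in which the electric field is always
damped. The argument needs both polarisations, since $Q=0$ for a linearly
polarised wave.

The same obstruction exists for long periods. For $L$-periodic data, let
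$\cF_L$ and $Q_L$ be the integrals of the same densities over one period.

\begin{corollary}
For every $q>0$ there are $\delta,c,L_0>0$ such that the following holds for
$L\ge L_0$. There are smooth $L$-periodic data with $\cF_L<I(q)+\delta$ and
$|Q_L-q|<\delta$, and the solution issued from any such data satisfies
$\inf_t\|E(t)\|_\infty\ge c$.
\end{corollary}
\begin{proof}
By Proposition~\ref{p:comp}, there are $\delta,c>0$ such that every state with
$\cR<I(q)+2\delta$ and $|Q-q|<\delta$ has $\|E\|_\infty\ge c$. The solution is
periodic by uniqueness, and it conserves $\cF_L$ and $Q_L$. By \eqref{G}, at each
time there is a point $x_0$ where $E^2+|A|^2\le C/L$, provided $L$ is large. We
keep the solution on $[x_0,x_0+L]$ and cut it off outside. This gives a state
with the same spin, the same $\|E\|_\infty$, and $\cR\le\cF_L+C/L$. The lower
bound follows for large $L$.

To obtain such data, multiply a minimiser $(E,A,\dot A)$ by $\zeta(x/L)$, where
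$\zeta\in C_c^\infty(-\frac12,\frac12)$ equals $1$ near $0$. Then set $n=1-E'$,
$f=n\mu_{|A|^2}$, and extend periodically. For large $L$ we have $n>0$, and
$(\cF_L,Q_L)\to(I(q),q)$ as $L\to\infty$.
\end{proof}

Here $L_0$ depends on $q$, so the corollary says nothing about very small data
with a fixed period.

\appendix
\section{Proof of Theorem~\ref{th:ex}}\label{app}

We use an iteration as in~\cite{CL,Bo}, and the division of derivatives
of~\cite{GS}. The system is invariant under $(t,p)\mapsto(-t,-p)$. So it is
enough to prove existence and uniqueness in each triangle
$\Delta=\{0\le t\le R-|x|\}$. Backward characteristics remain in $\Delta$. We
denote by $|\cdot|_t$ the supremum over the part of $\Delta$ below time $t$.
Constants depend on $R$ and on the data.

Given $(E,A)\in C^1(\Delta)\times C^2(\Delta)$, solve \eqref{vla} by
characteristics. Then define $\tilde E=E_0+\int_0^tj$, and let $\tilde A$ solve
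\eqref{ond} with the resulting $J$ and the data \eqref{ci}. The new pair lies in
$C^1\times C^2$, and $\partial_x\tilde E=n_\ext-n$ by the continuity equation. We
iterate this map, starting from $(E_0,A_0)$.

\medbreak\noindent\emph{Bounds on the fields.}
We have $|\dot p|\le|E|+|\partial_xA|$. With
$r(t)=\int_0^t(|E|_s+|\nabla A|_s)\dd s$, this gives
$f\le Ce^{-c(|p|-r(t))_+}$. Hence $|j|,|J|\le n\le C(1+r(t))$, and by \eqref{uw},
\[
|\tilde E|_t+|\nabla\tilde A|_t\le C+C\int_0^t\big(|E|_s+|\nabla A|_s\big)\dd s.
\]
By induction, the iterates are bounded in $C^0\times C^1$, and they satisfy
$f\le Ce^{-c|p|}$ uniformly.

\medbreak\noindent\emph{Bounds on the derivatives.}
Let $D=\partial_t+\partial_x$, $F=E+\partial_x\gamma$, $g=(A+P)/\gamma$ and
$b=g/(1-v)$. Equation \eqref{vla} reads $(1-v)\partial_xf=Df-F\partial_pf$.
Hence
\[
\partial_xJ=D\langle b\rangle+\big\langle\partial_xg-Db+\partial_p(bF)\big\rangle .
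\]
The functions inside the brackets depend smoothly on $(p,P,E,A,\nabla A)$ and
grow polynomially in $p$. We insert this identity in
\[
\partial_x\tilde w(t,x)=\partial_xw(0,x-t)-\int_0^t\partial_xJ(s,x-t+s)\dd s ,
\]
where the term $D\langle b\rangle$ integrates exactly. The same can be done for
$\tilde u$, and the time derivatives are given by \eqref{uw}. Thus the second
derivatives of $\tilde A$ are expressed through $f,E,A,\nabla A$ and the data
only. It follows that the iterates are bounded in $C^1\times C^2$. The
derivatives of the characteristics are then bounded, and
$|\partial_xf|+|\partial_pf|\le Ce^{-c|p|}$ uniformly.

\medbreak\noindent\emph{Convergence.}
Let $d_k(t)$ be the distance between the iterates $k$ and $k-1$ in the norm
$|E|_t+|A|_t+|\nabla A|_t$. The difference $f_k-f_{k-1}$ solves a transport
equation whose source is bounded by $Ce^{-c|p|}d_k(t)$. Therefore
\[
|f_k-f_{k-1}|\le Ce^{-c|p|}\int_0^td_k(s)\dd s,\qquad
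d_{k+1}(t)\le C\int_0^td_k(s)\dd s.
\]
So the fields converge in $C^0\times C^1$, and $e^{c|p|}f_k$ converges
uniformly. By the formulae of the previous step and \eqref{poi}, the fields
converge in $C^1\times C^2$ as well. The limit is a fixed point, hence a
classical solution. The same difference estimate and Gronwall's lemma give
uniqueness.\qed

\end{document}
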